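\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Convex Interpolation and Supporting Rents\\ in a Finite-Household Monocentric City}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujishima (2026) considers a linear city whose finitely many identical households may rent arbitrary measurable sets of land. He proves that, under a curvature condition and a slack condition, some strictly convex rent meets all budgets and deters small deviations. We give a short proof that needs neither condition. The rent is the inverse, up to an affine change, of an explicit convex interpolation of the cumulative lot sizes. One inequality then shows that the assigned parcels are the only expenditure minimizers among all measurable sets. The rent thus deters large deviations as well, and a Walrasian equilibrium exists, which had been left open. We also obtain his contiguity theorem from a two-household exchange argument.
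\end{abstract}

\section{Introduction}

When a monocentric city has finitely many households, each of them occupies a parcel of positive length, and a rent schedule must make that whole parcel optimal. \citet{BF} construct such schedules when parcels have to be intervals. \citet{F} lets a household take any measurable set and commute from its centroid. He shows that equilibrium parcels are nevertheless intervals ordered by size (his Theorem 1). His main existence result (his Theorem 2) gives sufficient conditions for these intervals to be supported locally by a strictly convex rent.

This paper gives a simpler proof of the existence result. The idea is to treat a household's rank, counted from the center, as a continuous variable $y$, and to construct the location $X(y)$ of each rank instead of the rent at each location. The requirement that ranks $y-1$ and $y$ be one optimal lot apart is a linear difference equation for $X$, and a finite sum solves it. The expenditure on any interval is then bounded below by a function of one variable, whose derivative is given by the difference equation.

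The argument proves more than the original theorem. It uses fewer hypotheses, and it rules out deviations of every size. We also give a short proof of the contiguity theorem, so both results on the homogeneous city are established here from the primitives.

Sections \ref{sec:relation} and \ref{sec:literature} discuss earlier work. Section \ref{sec:city} contains the model and the proofs, and Section \ref{sec:conclusion} concludes. Appendix \ref{app:levels}, which the main proof does not use, determines further utility levels at which local support is possible.

\subsection{Relation to Fujishima (2026)}\label{sec:relation}

Theorem 2 of \citet{F} assumes Assumptions \ref{as:regular}--\ref{as:normal} below. It adds a curvature condition on neighboring lot sizes (his Assumption 6) and a slack inequality for expenditures, both imposed at a reference utility level $u_0$. It concludes that the candidate allocation has a strictly convex locally supporting price. The utility level is part of this conclusion: his proof selects a level slightly above $u_0$, and $u_0$ itself cannot work. Our Theorem \ref{thm:existence} reaches the conclusion from Assumptions \ref{as:regular}--\ref{as:convex} alone. It selects its own utility level, and Appendix \ref{app:levels} shows that a variant of the formula covers the levels just above $u_0$ too.

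The original proof derives directional second-order conditions separately for interior, innermost, and outermost parcels. It then chooses compatible slopes at all boundaries, builds two sequences of smooth approximations with those slopes, and mixes them with a separate weight on each parcel to meet the budgets. None of these steps is needed here. The difference equation equalizes all expenditures at once, and a single inequality treats all parcels.

We take from that paper the model, the candidate lot sizes, and two observations: convex rents make intervals cheapest (his Lemma 5), and on intervals commuting from the centroid amounts to a rent surcharge (his Lemma 7). What we need of these is proved below.

\subsection{Related Literature}\label{sec:literature}

In the continuum linear city, the rent at a location exceeds the agricultural rent by the marginal commuting cost times the population living farther out \citep[see][]{Fujita}. Our rent has this form, with an interpolated population. As \citet{F} explains, the rent of \citet{BF} keeps minimized expenditure constant between the assigned lots of equally well-off households. Our construction has the same feature before a small tie-breaking term is added. Their rent, however, has flat pieces and does not deter purchases of detached land.

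Convex solutions of $X(y)-X(y-1)=S(y)$ are a classical subject that begins with the Bohr--Mollerup theorem; see \citet{John}, \citet{Krull}, and \citet{MZ}. The idea of summing translates comes from that theory, and our formula for $\int_{y-1}^yX$ is a version of Raabe's formula. We work on a bounded range and use no theorem from it. The chord argument in Lemma \ref{lem:intervals} is a standard one for convex inequalities \citep{KN}. Sorting by pairwise exchange is familiar from scheduling \citep{Smith}, and the ordering by lot size in the interval model is due to \citet{BF}.

\section{The City with Identical Households}\label{sec:city}

We first state the model and prove contiguity. We then construct the rent at a fixed utility level, bound the expenditure on every parcel, and choose the utility level to match income.

\subsection{Environment and Definitions}

Land is the interval $[0,\hat r]$, with the center at $0$. There are $N\ge2$ households, each with income $w>0$ and utility $U(z,s)$ from numeraire $z$ and lot size $s$. The marginal commuting cost is $t>0$ and the agricultural rent is $p_A>0$. A \emph{parcel} is a measurable set $A$ of measure $|A|>0$, and parcels that differ by a null set are identified. Given an integrable rent $p$, a household holding $A$ has lot size $|A|$ and budget
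\[
 z+\int_Ap(r)\,dr+t\,r_c(A)=w,
 \qquad r_c(A):=\frac1{|A|}\int_Ar\,dr .
\]
\citet{F} gives each household a mass $m$. Measuring distance in units of $m$ and replacing $t$ by $mt$ turns his model into this one. As in his paper, $\hat r$ is large enough not to bind; $\hat r>Nw/p_A$ will suffice.

\begin{assumption}\label{as:regular}
$U$ is $C^2$ and strictly quasi-concave, $U_z,U_s>0$, and $U(\cdot,s)$ maps $(0,\infty)$ onto $\mathbb R$ for each $s>0$.
\end{assumption}

\begin{assumption}\label{as:essential}
$U(z,s)\to-\infty$ as $s\downarrow0$, for each $z>0$.
\end{assumption}

These two assumptions hold throughout, and utility is $-\infty$ if $z=0$ or $s=0$. Define $Z(s,u)>0$ by $U(Z(s,u),s)=u$, and put $MRS:=-Z_s>0$. The function $Z$ is $C^2$ and strictly increasing in $u$.

\begin{assumption}\label{as:limits}
For each $u$, $MRS(s,u)$ tends to $\infty$ as $s\downarrow0$ and to $0$ as $s\to\infty$.
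\end{assumption}

\begin{assumption}\label{as:convex}
For each $u$, $MRS(\cdot,u)$ is convex.
\end{assumption}

\begin{assumption}[Used only in Appendix \ref{app:levels}]\label{as:normal}
$MRS_u>0$.
\end{assumption}

A \emph{Walrasian equilibrium} consists of an urban boundary $\bar r<\hat r$, a rent $p$, and a utility-maximizing choice for each household. The chosen parcels must partition $[0,\bar r]$, and the rent must satisfy
\begin{equation}\label{eq:boundary}
 p\ge p_A\ \text{ on }[0,\bar r],\qquad p=p_A\ \text{ beyond }\bar r .
\end{equation}
The expenditure needed to reach utility $u$ on the parcel $A$ is
\[
 \Phi(A):=Z(|A|,u)+\int_Ap(r)\,dr+t\,r_c(A).
\]
Holding $A$ with income $w$ gives utility above, equal to, or below $u$ according as $\Phi(A)$ is below, equal to, or above $w$. Hence a parcel is optimal and yields $u$ exactly when it minimizes $\Phi$ and the minimum is $w$. The \emph{bid rent} of a household with parcel $A_i$ and lot size $s_i$ is
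\[
 \Psi_i(r):=MRS(s_i,u)-\frac t{s_i}\{r-r_c(A_i)\}.
\]

\subsection{Contiguity of Equilibrium Parcels}

An equilibrium is called degenerate if two households have the same bid-rent function. The following result is Theorem 1 of \citet{F}.

\begin{theorem}[Contiguity and sorting]\label{thm:contiguity}
In every Walrasian equilibrium, the parcels are intervals whose lengths strictly increase with distance from the center. In particular, no equilibrium is degenerate.
\end{theorem}

\begin{proof}
Each household can afford a short interval at the center together with some numeraire, and all face the same choices. They therefore reach a common finite utility $u$, and every equilibrium parcel minimizes $\Phi$.

Take two equilibrium parcels $A,B$ with $|A|\le|B|$. Put $C=A\cup B$, $T=|C|$, and $M=\int_Cr\,dr$. The total rent on $C$ does not depend on how $C$ is divided. So $A$ minimizes, over $A'\subset C$ with $\sigma:=|A'|\in(0,T)$, the remaining part of $\Phi(A')+\Phi(C\setminus A')$, which is
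\begin{equation}\label{eq:exchange}
 Z(\sigma,u)+Z(T-\sigma,u)+\frac{tM}{T-\sigma}
 +t\Bigl(\frac1\sigma-\frac1{T-\sigma}\Bigr)\int_{A'}r\,dr .
\end{equation}
Let $C_\sigma$ be the innermost part of $C$ of measure $\sigma$. It is the unique subset of that measure with the least moment, and this moment $M(\sigma)$ is continuous in $\sigma$.

If $|A|<|B|$, the last coefficient in \eqref{eq:exchange} is positive at $\sigma=|A|$. Thus $A=C_{|A|}$, so $A$ lies to the left of $B$. If $|A|=|B|=s$, the coefficient vanishes at $\sigma=s$, so $C_s$ is also a minimizer. But along $A'=C_\sigma$, the derivative of \eqref{eq:exchange} at $\sigma=s$ is $t\{M-2M(s)\}/s^2$; continuity of $M(\sigma)$ suffices here because its coefficient vanishes. This derivative is positive, since the inner half of $C$ has a smaller moment than the outer half. Equal sizes are therefore impossible.

The parcels are thus ordered from left to right by size. As they partition $[0,\bar r]$, they are intervals. The slopes $-t/s_i$ of the bid rents are distinct.
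\end{proof}

\subsection{Supporting Prices}

From now on, Assumptions \ref{as:limits} and \ref{as:convex} hold. We fix $u$ and omit it from the notation until the proof of Theorem \ref{thm:existence}.

\subsubsection{Candidate Allocations and Notions of Support}

A positive convex function that tends to zero has a negative derivative. Hence $MRS_s<0$, and $MRS$ has a convex, decreasing, $C^1$ inverse on $(0,\infty)$. For a real rank $y\in[0,N]$, define
\[
 \mu(y):=p_A+\bigl(N-y+\tfrac12\bigr)t,\qquad
 S(y):=MRS^{-1}(\mu(y)),\qquad
 e(y):=\min_{s>0}\{Z(s)+\mu(y)s\}.
\]
Then $S$ is positive, convex, and $C^1$, with $S'>0$. The minimum defining $e(y)$ is attained only at $s=S(y)$, and $e'(y)=-tS(y)$.

The candidate allocation $\Omega(u)$ of \citet[Lemma 2]{F} is given by
\[
 s_i=S(i),\qquad x_1=0,\qquad x_{i+1}=x_i+s_i,\qquad \Omega_i=[x_i,x_{i+1}]
 \qquad(i=1,\dots,N),
\]
with $\bar r=x_{N+1}$. We use his notions of support.

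\begin{definition}\label{def:support}
A rent $p$ is \emph{first-order supporting} for $\Omega(u)$ if it satisfies \eqref{eq:boundary} and, for each $i$, $p\le\Psi_i$ on $\Omega_i$ and $p\ge\Psi_i$ elsewhere. It is \emph{budget consistent} if $\Phi(\Omega_i)=w$ for each $i$. A rent with both properties is
\begin{itemize}
\item a \emph{locally supporting price} if for each $i$ there is $\delta_i>0$ such that $\Phi(A)>w$ whenever $0<|A\triangle\Omega_i|<\delta_i$;
\item a \emph{supporting price} if $\Phi(A)\ge w$ for every parcel $A$.
\end{itemize}
A rent is called \emph{strictly convex} if it is strictly convex on $[0,\bar r]$.
\end{definition}

\subsubsection{Construction of the Rent}

The first lemma interpolates the parcel boundaries. Its sine term serves only to break ties, so that minimizers are isolated.

\begin{lemma}[Convex interpolation]\label{lem:interpolation}
There are $\varepsilon>0$ and a strictly convex $C^1$ function $X$ on $[-1,N]$ such that $X(0)=0$ and
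\begin{equation}\label{eq:difference}
 X(y)-X(y-1)=S(y)+\varepsilon\sin2\pi y,\qquad 0\le y\le N .
\end{equation}
\end{lemma}

\begin{proof}
Let $d=S'(0)>0$, and let $\ell(y)=S(0)+dy$ be the tangent to $S$ at $0$. Set $D=S-\ell$ on $[0,N]$ and $D=0$ on $(-\infty,0)$, so that $D$ is convex and $C^1$. With $\varepsilon=d/(60N)$, define
\begin{equation}\label{eq:X}
 X(y):=\ell(0)\,y+\frac d2\,y(y+1)+\varepsilon y\sin2\pi y+\sum_{k=0}^{N-1}D(y-k).
\end{equation}
The last sum is convex. The other terms together have second derivative at least $d-\varepsilon(4\pi+4\pi^2N)>0$. Clearly $X(0)=0$. Finally, the sum telescopes in
\[
 X(y)-X(y-1)=\ell(y)+\varepsilon\sin2\pi y+D(y)-D(y-N),
\]
and $D(y-N)=0$ for $y\le N$.
\end{proof}

By \eqref{eq:difference}, $X(i)=x_{i+1}$ for $i=0,\dots,N$, and $X(-1)=-S(0)<0$. Convexity then makes $X$ negative on $[-1,0)$ and strictly increasing on $[0,N]$. Define the rank at location $r$ and the rent by
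\begin{equation}\label{eq:rent}
 n(r):=\begin{cases}X^{-1}(r),&0\le r\le\bar r,\\ N,&r\ge\bar r,\end{cases}
 \qquad\qquad
 p(r):=p_A+t\{N-n(r)\}.
\end{equation}
This rent satisfies \eqref{eq:boundary}, is convex on $[0,\infty)$, and is strictly convex on $[0,\bar r]$. It is also first-order supporting. Indeed,
\[
 p(x_i)=\mu(i)+\frac t2=\Psi_i(x_i),\qquad
 p(x_{i+1})=\mu(i)-\frac t2=\Psi_i(x_{i+1}),
\]
so $\Psi_i$ is the chord of $p$ over $\Omega_i$. A convex function lies below its chord between the endpoints and above it outside them.

\subsubsection{Deviations and Existence}

In the next two lemmas, $p$ is the rent \eqref{eq:rent}, and a parcel may be any bounded set of positive measure in $[0,\infty)$.

\begin{lemma}[Reduction to intervals]\label{lem:intervals}
Let $I$ be the interval with the same measure and centroid as a parcel $A$. Then $\Phi(A)\ge\Phi(I)$. If $I\subseteq[0,\bar r]$, equality requires $A=I$.
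\end{lemma}

\begin{proof}
Since $r_c(A)\ge|A|/2$, we have $I\subseteq[0,\infty)$. Let $L$ be the affine function that equals $p$ at both ends of $I$. Equal measures and centroids give $\int_AL=\int_IL$, so
\[
 \Phi(A)-\Phi(I)=\int_{A\setminus I}(p-L)+\int_{I\setminus A}(L-p).
\]
Both integrands are nonnegative by convexity. If $I\subseteq[0,\bar r]$, the second is positive in the interior of $I$. Equality then forces $|I\setminus A|=0$, and hence $A=I$.
\end{proof}

\begin{lemma}[Least expenditure on an interval]\label{lem:bound}
Put $W:=e(1)+t\int_0^1X(v)\,dv$. Every interval $[a,b]$ with $0\le a<b$ satisfies $\Phi([a,b])\ge W$, with equality if and only if it is one of $\Omega_1,\dots,\Omega_N$.
\end{lemma}

\begin{proof}
Let $y=n(b)\in(0,N]$. Substituting $p(r)=\mu(y)-t/2+t\{y-n(r)\}$ gives
\[
 \Phi([a,b])=\Bigl[Z(b-a)+\mu(y)(b-a)\Bigr]
 +t\Bigl[a+\int_a^b\{y-n(r)\}\,dr\Bigr].
\]
The first bracket is at least $e(y)$. For the second, note that when $-1\le v<y$, the set $\{r\in[0,b]:n(r)<v\}$ has measure $\max\{X(v),0\}$. By Fubini's theorem,
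\begin{equation}\label{eq:layers}
\begin{aligned}
 a+\int_a^b\{y-n(r)\}\,dr
 &\ge\int_0^b\min\{1,\,y-n(r)\}\,dr\\
 &=\int_{y-1}^y\max\{X(v),0\}\,dv
 \ \ge\ \int_{y-1}^yX(v)\,dv .
\end{aligned}
\end{equation}
Thus $\Phi([a,b])\ge H(y):=e(y)+t\int_{y-1}^yX(v)\,dv$. We have $H(1)=W$, and \eqref{eq:difference} gives
\[
 H'(y)=t\{X(y)-X(y-1)-S(y)\}=t\varepsilon\sin2\pi y .
\]
Therefore
\[
 \Phi([a,b])\ \ge\ H(y)=W+\frac{t\varepsilon}{\pi}\sin^2\pi y\ \ge\ W .
\]

For $[a,b]=\Omega_i$, we have $y=i$, $b-a=S(i)$, and $n(a)=i-1\ge0$, so every inequality above is an equality. Conversely, suppose that $\Phi([a,b])=W$. Then $y$ is an integer $i\in\{1,\dots,N\}$, so $b\ge x_{i+1}$. Equality in the bound on the first bracket gives $b-a=s_i$. Equality in the first step of \eqref{eq:layers} gives $n\le i-1$ on $[0,a)$, so $a\le x_i$. These three facts force $[a,b]=\Omega_i$.
\end{proof}

It remains to choose the utility level at which $W$ equals income.

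\begin{theorem}[Existence of a supporting price]\label{thm:existence}
Under Assumptions \ref{as:regular}--\ref{as:convex}, for every $w>0$ there is a utility level $u^\ast$ at which $\Omega(u^\ast)$ admits a strictly convex locally supporting price. This price satisfies $\Phi(A)\ge w$ for every parcel $A$, with equality only at the $N$ assigned parcels. It is therefore a supporting price, and a Walrasian equilibrium exists.
\end{theorem}

\begin{proof}
By the implicit function theorem, $S$ is $C^1$ in $(y,u)$. Formula \eqref{eq:X} then shows that $W(u)$ is continuous. Since $0\le X\le s_1$ on $[0,1]$ and $ts_1\le\mu(1)s_1\le e(1,u)$,
\[
 e(1,u)\le W(u)\le2e(1,u).
\]
For any $\eta>0$, the choice $u=U(\eta,\eta)$ gives $e(1,u)\le\{1+\mu(1)\}\eta$, so $W$ takes values below $w$. On the other hand, $e(1,u)\le w$ implies $u=U(Z(s_1,u),s_1)\le U(w,w/\mu(1))$, so $W(u)>w$ for large $u$. Hence $W(u^\ast)=w$ for some $u^\ast$.

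At $u^\ast$, take the strictly convex, first-order supporting rent \eqref{eq:rent}. Lemma \ref{lem:bound} gives $\Phi(\Omega_i)=w$, which is budget consistency. In particular $p_As_i\le w$, so $\bar r\le Nw/p_A<\hat r$. For any parcel $A$, Lemmas \ref{lem:intervals} and \ref{lem:bound} give $\Phi(A)\ge\Phi(I)\ge w$. If $\Phi(A)=w$, then $I=\Omega_j\subseteq[0,\bar r]$ for some $j$, and so $A=\Omega_j$. Because $|\Omega_j\triangle\Omega_i|>s_i$ for $j\ne i$, the local condition in Definition \ref{def:support} holds with $\delta_i=s_i$. Finally, each bundle $(Z(s_i,u^\ast),\Omega_i)$ maximizes utility, and the parcels partition $[0,\bar r]$.
\end{proof}

\begin{example}[The omitted conditions are restrictive]
Let $U(z,s)=0.9\log z+0.1\log s$ and $p_A=t/10$. Then $MRS$ is proportional to $s^{-10/9}$, and Assumptions \ref{as:regular}--\ref{as:normal} hold. The curvature condition of \citet{F} for the outermost household is
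\[
 2Z_{ss}(s_N,u)\,s_N^2>t(s_{N-1}+s_N).
\]
Here it reads $4/3>1+(3/8)^{9/10}\approx1.41$, so it fails at every $u$. Theorem \ref{thm:existence} nevertheless gives an equilibrium for every $N$ and $w$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Written in terms of ranks, the search for a supporting rent becomes a linear difference equation. Convexity of the marginal rate of substitution gives this equation a convex solution, and the solution supports the allocation against all measurable deviations. The method relies on all households sharing one lot-size schedule $S$. We have not addressed existence with heterogeneous households, nor described the full set of equilibrium rents.

\appendix
\section{Local Support near the Reference Utility Level}\label{app:levels}

The reference level $u_0$ of \citet{F} solves $E_1(u_0)=w$, where
\[
 E_1(u):=e(1,u)+\frac{ts_1}2
\]
is the expenditure on $\Omega_1$ when the rent there is $\Psi_1$. A strictly convex rent with $p\le\Psi_1$ on $\Omega_1$ gives $\Phi(\Omega_1)<E_1(u)$, so it cannot be budget consistent at $u_0$. For the same reason, $W(u)<E_1(u)$ for every $u$. The next result covers all the incomes in between.

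\begin{proposition}[A range of locally supported utility levels]\label{prop:levels}
Under Assumptions \ref{as:regular}--\ref{as:convex}, $\Omega(u)$ admits a strictly convex locally supporting price whenever $W(u)\le w<E_1(u)$. If Assumption \ref{as:normal} also holds and $E_1(u_0)=w$, these inequalities hold for all $u>u_0$ sufficiently close to $u_0$.
\end{proposition}

\begin{proof}
For $\lambda\in[0,1)$, define $X_\lambda$ by \eqref{eq:X} with
\[
 d=(1-\lambda)S'(0),\qquad \varepsilon=\frac d{60N},\qquad
 \ell(y)=S(\lambda)+d(y-\lambda),
\]
and with $D=S-\ell$ on $[\lambda,N]$ and $D=0$ below $\lambda$. Since $S'(\lambda)\ge d$, the function $D$ is convex. As in Lemma \ref{lem:interpolation}, $X_\lambda$ is strictly convex, vanishes at $0$, and satisfies \eqref{eq:difference} for $\lambda\le y\le N$. Thus $X_\lambda(i)=x_{i+1}$. Convexity of $S$ also gives $X_\lambda(-1)=-\ell(0)\le-S(0)<0$. Hence \eqref{eq:rent} again defines a strictly convex, first-order supporting rent, and Lemma \ref{lem:intervals} holds for it.

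The proof of Lemma \ref{lem:bound} applies to every interval with $n(b)\ge\lambda$, that is, with $b\ge X_\lambda(\lambda)$, once $W$ is replaced by $W_\lambda:=e(1)+t\int_0^1X_\lambda$. Note that $X_\lambda(\lambda)<x_2$. If $A\subseteq[0,\hat r]$ and $|A\triangle\Omega_i|$ is small, then the measure and centroid of $A$ are close to those of $\Omega_i$, so the interval $I$ of Lemma \ref{lem:intervals} ends beyond $X_\lambda(\lambda)$. The two lemmas then give $\Phi(A)>W_\lambda=\Phi(\Omega_i)$ unless $A=\Omega_i$. The rent is therefore locally supporting at income $W_\lambda$.

Now $W_\lambda$ is continuous in $\lambda$, and $W_0=W(u)$. As $\lambda\uparrow1$, $X_\lambda(y)\to s_1y$ uniformly on $[0,1]$, so $W_\lambda\to E_1(u)$. Some $\lambda$ thus has $W_\lambda=w$.

Finally, $e(1,u)$ is strictly increasing in $u$, and Assumption \ref{as:normal} makes $s_1$ increasing in $u$. So $E_1(u)>w$ for $u>u_0$. Since $W(u_0)<E_1(u_0)=w$ and $W$ is continuous, $W(u)<w$ near $u_0$.
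\end{proof}

\begin{thebibliography}{9}

\bibitem[Berliant and Fujita(1992)]{BF}
Berliant, M. and Fujita, M. (1992). Alonso's discrete population model of land use: Efficient allocations and competitive equilibria. \emph{International Economic Review}, 33(3), 535--566.

\bibitem[Fujishima(2026)]{F}
Fujishima, S. (2026). Endogenous parcel contiguity and rent indeterminacy in a finite-household monocentric city. arXiv:2611.18054.

\bibitem[Fujita(1989)]{Fujita}
Fujita, M. (1989). \emph{Urban Economic Theory: Land Use and City Size}. Cambridge University Press.

\bibitem[John(1939)]{John}
John, F. (1939). Special solutions of certain difference equations. \emph{Acta Mathematica}, 71, 175--189.

\bibitem[Karlin and Novikoff(1963)]{KN}
Karlin, S. and Novikoff, A. (1963). Generalized convex inequalities. \emph{Pacific Journal of Mathematics}, 13, 1251--1279.

\bibitem[Krull(1948)]{Krull}
Krull, W. (1948). Bemerkungen zur Differenzengleichung $g(x+1)-g(x)=\varphi(x)$. \emph{Mathematische Nachrichten}, 1, 365--376.

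\bibitem[Marichal and Zena\"idi(2022)]{MZ}
Marichal, J.-L. and Zena\"idi, N. (2022). \emph{A Generalization of Bohr--Mollerup's Theorem for Higher Order Convex Functions}. Developments in Mathematics 70. Springer.

\bibitem[Smith(1956)]{Smith}
Smith, W. E. (1956). Various optimizers for single-stage production. \emph{Naval Research Logistics Quarterly}, 3, 59--66.

\end{thebibliography}

\end{document}
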